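\documentclass[11pt,fleqn]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fr}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\iw}{\rightsquigarrow}
\newcommand{\sll}{\mathrm{sl}(2)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\par\noindent{\LARGE\bf Non-universality of Generalized In\"on\"u--Wigner\\
Contractions and of Their Compositions:\\ the Complete List in Dimension Five\par}

{\vspace{6mm}\par\noindent\hspace*{5mm}\parbox{150mm}{\small
We find all contractions among five-dimensional complex or real Lie algebras
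that are not equivalent to generalized IW-contractions,
and we determine which of them are not even compositions of generalized IW-contractions.
Contractions of the latter kind are shown to exist in every dimension $n\geqslant5$,
with contracted algebras that admit nontrivial gradings, and in no lower dimension.
This solves the universality problem in the two remaining dimensions, five and six,
and disproves a conjecture of D.R.~Popovych and R.O.~Popovych.
}\par\vspace{3mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

When one physical theory is a limit of another, their symmetry algebras are usually related by a contraction.
The notion goes back to Segal~\cite{Segal} and to In\"on\"u and Wigner~\cite{IW},
and its general form is due to Saletan~\cite{Saletan}.
In practice contractions are almost always performed by multiplying the vectors of a suitable basis
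by powers of the contraction parameter~\cite{DM}.
These are the \emph{generalized In\"on\"u--Wigner contractions} (\emph{generalized IW-contractions}),
known to algebraists as one-parametric subgroup degenerations.
It is natural to ask how far they are from exhausting all contractions.

They suffice in dimensions up to three~\cite{NP}.
They do not suffice in any dimension $n\geqslant7$, where Burde~\cite{Burde1999,Burde2005} constructed
contractions to algebras without nontrivial gradings.
Dimension four was settled by Popovych and Popovych~\cite{PP}, who built on~\cite{BS,CS,NP}.
They proved that the only exception over~$\CC$ is $2\g_{2.1}\to\g_1\oplus\g_{3.2}$
and that the only exceptions over~$\RR$ are $2A_{2.1}\to A_1\oplus A_{3.2}$ and $A_{4.10}\to A_1\oplus A_{3.2}$.
Dimensions five and six were left open in~\cite{PP}.
The same paper notes that a seven-dimensional example of Burde refutes the conjecture of~\cite{CS}
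that every contraction is a composition of generalized IW-contractions.
It proposes a weaker conjecture, while expressing doubts about it:
such a decomposition exists whenever the contracted algebra has a nontrivial grading.

To our knowledge, neither question has been answered since.
Degenerations among five-dimensional nilpotent algebras are known from~\cite{GO}.
Fialowski and Penkava~\cite{FP} studied the moduli space of all five-dimensional complex Lie algebras
through their deformations.
D.R.~Popovych~\cite{Popovych2014} proved that in each dimension $n\geqslant5$ a certain contraction requires unbounded matrices,
but that contraction is a generalized IW-contraction with a negative exponent.

We answer both questions and obtain the full five-dimensional counterpart of the theorem of~\cite{PP}.
Let $\FF$ be $\CC$ or $\RR$.
We write $I$ for a unit matrix, $E_{ij}$ for matrix units, $J_k(\lambda)$ for upper Jordan blocks,
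$N=J_2(0)$, $M=J_3(0)$ and $K=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.
For a $4\times4$ matrix~$D$, let $\fr a(D)=\langle x\rangle\ltimes\FF^4$ be the \emph{almost Abelian} algebra
in which $x$ acts on the Abelian ideal $\FF^4$ by~$D$.
For commuting $3\times3$ matrices $X$, $Y$ and a vector $z$ of $W=\FF^3=\langle e_1,e_2,e_3\rangle$,
let $\fr m(X,Y,z)$ be the algebra $\langle x,y\rangle+W$ with
\[
[x,v]=Xv,\quad [y,v]=Yv\quad (v\in W),\qquad [x,y]=z,\qquad [W,W]=0.
\]
We omit $z$ if it is zero. The algebras we need are
\begin{align*}
&\fr d_{\alpha,\beta}=\fr m(\diag(1,0,\alpha),\diag(0,1,\beta)),&&
\fr d'=\fr m(\diag(1,0,0),\diag(0,1,0),e_3),\\
&\fr j_{\alpha:\beta}=\fr m((I_2+\alpha N)\oplus0,\ \beta N\oplus1),\ (\alpha,\beta)\ne0,&&
\fr s=\sll\oplus\g_{2.1},\\
&\fr l_\pm=\fr m(I\pm M^2,M),&&\fr l_0=\fr m(I+M,M^2),\\
&\fr k_\lambda=\fr m(I_2\oplus\lambda,N\oplus0),&&\fr k'=\fr m(I_2\oplus0,N\oplus0,e_3),\\
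&\fr t=\fr m(0_2\oplus1,N\oplus0,e_2),&&\fr b=\text{a Borel subalgebra of }\mathrm{sl}(3,\FF).
\end{align*}
Here $\sll=\mathrm{sl}(2,\FF)$, and $\g_{2.1}$ is the non-Abelian two-dimensional algebra.
For $\lambda\in\{2,-1\}$ we also use the algebras $\fr w_\lambda(A,B,C)$ with the nonzero commutation relations
\begin{gather*}
[x,e_1]=e_1,\quad [x,e_2]=e_2+Ae_1,\quad [x,e_3]=\lambda e_3,\quad [y,e_2]=Be_1,\\
[e_1,e_2]=Ce_3\ \text{ if }\lambda=2,\qquad [e_2,e_3]=Cy\ \text{ if }\lambda=-1,
\end{gather*}
and we put $\fr u_\lambda=\fr w_\lambda(1,0,1)$.
Over $\RR$ there are in addition
\begin{gather*}
\fr c_{\lambda,\kappa}=\fr m(I_2\oplus\lambda,K\oplus\kappa),\qquad
\fr c'=\fr m(I_2\oplus0,K\oplus0,e_3),\\
\fr e_\tau=\fr m((\tau I_2+K)\oplus0,\ 0_2\oplus1),\qquad
\fr s'=\mathrm{so}(3)\oplus\g_{2.1},
\end{gather*}
and the semidirect extension $\fr b'$ of the Heisenberg algebra $[e_1,e_2]=e_3$ by the two commuting derivations
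that act on $\langle e_1,e_2\rangle$ as $I_2$ and~$K$.

\begin{theorem}\label{ThmList}
Let $\g$ and $\g_0$ be five-dimensional Lie algebras over $\FF$.
There is a contraction $\g\to\g_0$ that is not equivalent to a generalized In\"on\"u--Wigner contraction
if and only if the pair $(\g,\g_0)$ appears, up to isomorphism, in Table~\ref{Tab}.
\end{theorem}

\begin{table}[ht]
\centering\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|r|l|p{60mm}|p{40mm}|}
\hline
&$\g_0$&$\g$, over $\CC$ and over $\RR$&further $\g$ over $\RR$\\
\hline
1&$\fr a(J_2(1)\oplus\lambda\oplus0)$&
$\fr d_{\alpha,\lambda-\alpha}$, \ $\fr j_{-\lambda:1}$;\newline
$\fr d'$ if $\lambda=0$, \ $\fr b$ if $\lambda=2$, \ $\fr s$ if $\lambda=-1$&
$\fr c_{\lambda,\kappa}$;\newline $\fr c'$ if $\lambda=0$, \ $\fr b'$ if $\lambda=2$\\
2&$\fr a(J_2(1)\oplus J_2(0))$&$\fr d_{\alpha,-\alpha}$ $(\alpha\ne0)$, \ $\fr j_{0:1}$, \ $\fr d'$&
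$\fr c_{0,\kappa}$ $(\kappa\ne0)$, \ $\fr c'$\\
3&$\fr a(J_3(1)\oplus0)$&$\fr d_{\alpha,1-\alpha}$ $(\alpha\ne0,1)$, \ $\fr j_{\alpha:\beta}$&$\fr c_{1,\kappa}$\\
4&$\fr a(J_3(0)\oplus1)$&$\fr d_{\alpha,0}$ $(\alpha\ne0,1)$, \ $\fr j_{1:0}$, \ $\fr d'$&$\fr e_\tau$, \ $\fr s'$\\
5&$\fr a(J_2(0)\oplus0\oplus1)$&none&$\fr s'$\\
6&$\fr l_0$&$\fr l_+$, \ $\fr j_{\alpha:\beta}$ $(\alpha+\beta\ne0)$&$\fr l_-$\\
7&$\fr u_2$&$\fr b$&$\fr b'$\\
8&$\fr u_{-1}$&$\fr s$&none\\
9&$\fr k'$&$\fr b$&none\\
10&$\fr t$&$\fr s$&$\fr s'$\\
\hline
\end{tabular}
\caption{The exceptional contractions. All parameters run through $\FF$.}\label{Tab}
\end{table}

\begin{theorem}\label{ThmComp}
A contraction among five-dimensional Lie algebras over $\FF$ fails to be a composition of generalized IW-contractions
if and only if it belongs to row~6 of Table~\ref{Tab}
or is $\fr j_{\alpha:\beta}\to\fr a(J_3(1)\oplus0)$ with $\alpha+\beta\ne0$.
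Every other contraction is a composition of at most two of them over~$\CC$ and of at most three over~$\RR$.
\end{theorem}

\begin{theorem}\label{ThmAll}
Let $n\geqslant5$, and let $\g$ be $\fr l_+$ or $\fr j_{\alpha:\beta}$ with $\alpha+\beta\ne0$.
Then the contraction $\g\oplus\FF^{n-5}\to\fr l_0\oplus\FF^{n-5}$ is not a composition of generalized IW-contractions,
although the contracted algebra has $n-4$ linearly independent diagonal derivations.
In dimensions $n\leqslant4$ every contraction is such a composition.
\end{theorem}

Thus the weaker conjecture of~\cite{PP} is false in every dimension $n\geqslant5$.
Together with~\cite{NP,PP}, this gives both thresholds exactly.

\begin{corollary}
Over $\CC$ and over $\RR$, generalized IW-contractions realize all contractions of $n$-dimensional Lie algebras
if and only if $n\leqslant3$. Their compositions do so if and only if $n\leqslant4$.
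\end{corollary}

Section~\ref{SecBack} contains the background.
The complex case of Theorem~\ref{ThmList} is proved in Sections~\ref{SecEasy}--\ref{SecNonAb},
which are arranged by the nilradical of the contracted algebra.
The real case follows in Section~\ref{SecReal}, and Theorems~\ref{ThmComp} and~\ref{ThmAll} in Section~\ref{SecComp}.
The last two sections discuss the technique and some open problems.

\section{Contractions, generalized IW-contractions and filtrations}\label{SecBack}

We write $\g\to\g_0$ if the bracket $\mu_0$ of $\g_0$ is the limit of a sequence of brackets $\mu_p$ on the same space~$V$,
each isomorphic to that of~$\g$.
By the curve selection lemma, this is the same as the existence of a continuous contraction.
As in~\cite{PP}, contractions are equivalent if their initial algebras and their contracted algebras are isomorphic.
The relation $\to$ is transitive, and a proper contraction strictly increases $\dim\Der$.
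We freely pass to subsequences and apply convergent changes of basis.
In particular, by compactness of Grassmannians, a given ideal of $\g$ may be assumed to occupy the same subspace of~$V$ for all~$p$.

We write $\g\iw\g_0$ if the contraction is equivalent to a generalized IW-contraction.
This means that $\g$ has a basis $\{e_i\}$ with real \emph{exponents} $w_i$ such that $w_i+w_j-w_k\geqslant0$ whenever $c_{ij}^k\ne0$,
and that keeping only the constants with $w_i+w_j-w_k=0$ gives an algebra isomorphic to~$\g_0$.
Equivalently~\cite{GO}, $\g_0\simeq\gr\g$ for the filtration $\mathcal F_a=\langle e_i\mid w_i\leqslant a\rangle$.
Exponents that we do not mention are zero.

The following observation is called \emph{deletion}.
Give a basis vector $x$ the exponent~$0$, so that the diagonal of $\ad x$ is kept.
Suppose that the linear forms $w_i+w_j-w_k$ attached to the other nonzero constants $c_{ij}^k$, $i<j$, are linearly independent.
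Then any set of these constants can be replaced by zeros through a generalized IW-contraction.
These constants can also be rescaled independently, by positive factors if $\FF=\RR$.

For $0\ne\xi\in\g$, let $R(\xi)$ be the operator induced by $\ad\xi$ on $\g/\langle\xi\rangle$.
Let $\Sigma(\g)$ consist of the zero tuple and the spectra of all $R(\xi)$, taken as unordered tuples of complex numbers.
We write $D\preceq D'$ if the matrices $D$ and $D'$ have the same spectrum and
$\rank(D-\lambda)^k\leqslant\rank(D'-\lambda)^k$ for all $\lambda$ and~$k$.
This holds whenever $D$ is a limit of matrices similar to~$D'$.
The generalized eigenspaces of $\ad\xi$ are denoted by $V_\lambda(\xi)$.

\begin{lemma}\label{LemLift}
Let $\g_0=\gr\g$ be solvable with nilradical $\fr n_0$ of codimension one.
Then there is $\xi\in\mathcal F_0$ whose class $\xi_0$ of degree zero lies outside~$\fr n_0$.
Moreover, $R(\xi_0)\preceq R(\xi)$ and $V_\lambda(\xi_0)=\gr V_\lambda(\xi)$.
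\end{lemma}

\begin{proof}
The nilradical is invariant under automorphisms and hence graded, so some homogeneous $\xi_0$ lies outside it.
As $\ad\xi_0$ is not nilpotent, $\xi_0$ has degree zero.
For any lift~$\xi$, the operator $\ad\xi$ preserves the filtration and $\ad\xi_0=\gr\ad\xi$. Both claims follow.
\end{proof}

\begin{lemma}\label{LemGrade}
Let $\mu_p\to\mu_0$ and $x\in V$, and let $V_\lambda=V_\lambda(x)$ be computed for~$\mu_0$.
One may assume that, for each $p$, the space $V_\lambda$ is the sum of the generalized eigenspaces of $\mu_p(x,\cdot)$
with eigenvalues close to~$\lambda$, and that $\mu_p(V_\lambda,V_\kappa)\subset V_{\lambda+\kappa}$.
\end{lemma}

\begin{proof}
The spectral projections $P_{p,\lambda}$ onto these sums converge to the projections $P_\lambda$ onto~$V_\lambda$.
Change the basis by $\sum_\lambda P_{p,\lambda}P_\lambda$, which fixes $x$ and tends to the identity.
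The inclusion holds for large $p$ because eigenvalues of a derivation add under the bracket.
\end{proof}

A five-dimensional complex Lie algebra is nilpotent, or solvable with four-dimensional nilradical,
or one of the following algebras (see~\cite{Mub,FP}).
We give each with its set $\Sigma$, where $a,b\in\CC$:
\begin{equation}\label{EqList}
\begin{array}{lll}
\fr d_{\alpha,\beta}\colon\ (a,b,\alpha a+\beta b,0),\quad&\fr d'\colon\ (a,b,0,0),\quad&\fr j_{\alpha:\beta}\colon\ (a,a,b,0),\\[.5ex]
\fr b\colon\ (a,b,a+b,0),&\fr s\colon\ (a,-a,b,0),&\\[.5ex]
\sll\oplus\CC^2\colon\ (a,-a,0,0),&\multicolumn{2}{l}{\sll\ltimes\CC^2\colon\ (2a,-2a,a,-a).}
\end{array}
\end{equation}
We explain our parameterization.
A solvable algebra has a nilradical of dimension at least three.
If it is~$\CC^3$, the algebra is $\fr m(X,Y,z)$, and its three weights on $W$ span $\langle x,y\rangle^*$.
Either $X$ and $Y$ are diagonalizable, or one weight is double and we obtain~$\fr j_{\alpha:\beta}$.
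The vector $z$ can be removed unless a weight is zero.
If the nilradical is the Heisenberg algebra, the two weights on its abelianization are independent, and we obtain~$\fr b$.

For a solvable algebra with four-dimensional nilradical, $\Sigma$ consists of the multiples of one tuple.
In all cases $\Sigma(\g)$ is closed. Hence $\g\to\g_0$ implies $\Sigma(\g_0)\subset\Sigma(\g)$.
Until Section~\ref{SecReal} we assume $\FF=\CC$.

\section{Contractions to nilpotent algebras\\ and to algebras with small nilradical}\label{SecEasy}

\begin{proposition}\label{PropNil}
If $\g_0$ is a five-dimensional nilpotent algebra and $\g\to\g_0$, then $\g\iw\g_0$.
\end{proposition}

\begin{proof}
The nine nilpotent algebras~\cite{Mub,GO} are graded as follows, where $ij{:}k$ stands for $[e_i,e_j]=e_k$.
\begin{center}\small
\begin{tabular}{rll|rll}
1&Abelian&$(1,1,1,1,1)$&6&$12{:}3,\ 13{:}4,\ 14{:}5$&$(1,3,4,5,6)$\\
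2&$12{:}5$&$(2,2,3,3,4)$&7&$12{:}3,\ 13{:}4,\ 23{:}5$&$(1,1,2,3,3)$\\
3&$12{:}5,\ 34{:}5$&$(1,1,1,1,2)$&8&$12{:}3,\ 13{:}4,\ 14{:}5,\ 23{:}5$&$(1,2,3,4,5)$\\
4&$12{:}4,\ 13{:}5$&$(1,1,1,2,2)$&9&$12{:}4,\ 14{:}5,\ 23{:}5$&$(2,3,4,5,7)$\\
5&$12{:}3,\ 13{:}5$&$(1,3,4,4,5)$&&&
\end{tabular}
\end{center}
Split the space of all skew-symmetric products as $\mathcal C_-\oplus\mathcal C_+$,
where $\mathcal C_-$ is spanned by the components with $w_i+w_j\leqslant w_k$ and $\mathcal C_+$ by the others.
We claim that each $\mu\in\mathcal C_-$ close to $\mu_0$ is isomorphic to~$\mu_0$.

This is clear in cases 1 and~2.
In case~3, $\mu$ is a nondegenerate skew form on~$\FF^4$. In case~4 it is a surjection $\Lambda^2\FF^3\to\FF^2$.
In cases 5 and~6 it reduces to the operator $\mu(e_1,\cdot)$ on $\langle e_2,\dots,e_5\rangle$,
which is nilpotent of Jordan type $(3,1)$ and $(4)$, respectively.
In case~7, take the listed relations as definitions of new vectors $e_3$, $e_4$, $e_5$.
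In case~8, do this with the first three relations and rescale~$e_2$.
In case~9, do this with the first two relations, add to $e_3$ a multiple of $e_4$ so that $\mu(e_1,e_3)=0$, and rescale~$e_3$.

By the claim, $\mathcal C_-$ is tangent to the orbit of~$\mu_0$.
So the map $(U,\gamma)\mapsto U\cdot(\mu_0+\gamma)$ on $\mathrm{GL}(V)\times\mathcal C_+$ is a submersion at $(I,0)$,
and its image contains $\mu_p$ for large~$p$.
The exponents $w_i$ contract $\mu_0+\gamma$ to~$\mu_0$.
\end{proof}

\begin{proposition}\label{PropSmall}
The proper contractions to the algebras~\eqref{EqList} are
$\fr s\iw\sll\oplus\CC^2$, $\fr d'\iw\fr d_{0,0}$, $\fr j_{\alpha:\beta}\iw\fr d_{1,0}$, $\fr b\iw\fr d_{1,1}$
and $\fr s\iw\fr d_{-1,0}$.
\end{proposition}

\begin{proof}
For the first contraction give $\g_{2.1}$ the exponent~$1$.
For the second give $e_3$ the exponent~$-1$, and for the third give $e_2$ the exponent~$1$.
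For the last two give all root vectors the exponent~$1$.

If $\g_0$ is not solvable, neither is $\g$, and comparing the sets $\Sigma$ leaves only the first contraction.
Otherwise $\Sigma(\g_0)$ comes from a plane in $\CC^3\times\{0\}$.
Then $\g$ is among the first five entries of~\eqref{EqList} and has the same plane up to a permutation of coordinates.
The algebra $\fr d_{\alpha,\beta}$ is determined by its plane.
The planes of $\fr d'$, $\fr j_{\alpha:\beta}$, $\fr b$ and $\fr s$ are pairwise inequivalent,
and these algebras properly contract to the corresponding $\fr d$, so there is no contraction in the opposite direction.
It remains to exclude proper contractions among the algebras~$\fr j_{\alpha:\beta}$.
Modulo $\ad W$, a derivation of $\fr j_{\alpha:\beta}$ vanishes on the Cartan subalgebra $\langle x,y\rangle$
and commutes with $X$ and $Y$ on~$W$. So $\dim\Der\fr j_{\alpha:\beta}=6$ for all parameter values.
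\end{proof}

\section{Contractions to almost Abelian algebras}\label{SecAA}

Here $\g_0=\fr a(D)$, where $D$ is not nilpotent.
Recall that a matrix is \emph{nonderogatory} if it has one Jordan block for each eigenvalue.

\begin{lemma}\label{LemAA}
{\rm(i)} $\g\iw\fr a(D)$ if and only if $D\preceq R(\xi)$ for some $\xi\in\g$.

{\rm(ii)} $\g\to\fr a(D)$ if and only if $D$ is a limit of matrices of operators $R(\xi_p)$ in some bases.

{\rm(iii)} If $R(\xi)$ is nonderogatory for generic $\xi$, then $\g\to\fr a(D)$ if and only if the spectrum of $D$ lies in~$\Sigma(\g)$.
\end{lemma}

\begin{proof}
(i) Necessity is Lemma~\ref{LemLift}, since $R(\xi_0)$ is similar to a nonzero multiple of~$D$.
Conversely, let $D\preceq R(\xi)$. Then $R(\xi)$ has an invariant filtration with $\gr R(\xi)$ similar to~$D$.
Indeed, for $4\times4$ matrices it suffices to subdivide Jordan blocks, except when passing from type $(3,1)$ to type $(2,2)$.
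In that case, for the chains $v_1\mapsto v_2\mapsto v_3\mapsto0$ and $u\mapsto0$ of the nilpotent part,
use the subspace $\langle v_2+u,v_3\rangle$.
Lift an adapted basis to~$\g$, add a large constant to all its exponents, and give $\xi$ the exponent~$0$.
The result is~$\fr a(D)$.

(ii) For necessity, consider $R(x)$ for the brackets~$\mu_p$.
Sufficiency follows from $\g\iw\fr a(R(\xi_p))$.

(iii) A nonderogatory matrix is similar to a companion matrix, which depends continuously on the spectrum.
So $\g\to\fr a(D')$ for the companion matrix $D'$ with the spectrum of~$D$, and $D\preceq D'$.
\end{proof}

Let $\g\to\fr a(D)$. Suppose first that $\g$ is solvable with a four-dimensional nilradical~$\fr n$.
On a coset of $\fr n$ the spectrum of $R(\xi)$ is constant,
and all the ranks $\rank(R(\xi)-\lambda)^k$ are maximal at a generic element~$\xi_1$.
Fix a nonzero coset. Then $D$ is a limit of matrices of $c_pR(\xi_p)$ with $\xi_p$ in this coset and $c_p\to c\ne0$.
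Hence $D\preceq R(c\xi_1)$ and $\g\iw\fr a(D)$.
If $\g$ is $\sll\oplus\CC^2$, then $\rank D\leqslant2$. If $\g$ is $\sll\ltimes\CC^2$, then $D$ has a simple spectrum.
In both cases $D$ is diagonalizable, and again $\g\iw\fr a(D)$.

For the first five entries of~\eqref{EqList} we need the largest Jordan type of $R(\xi)$ for each nonzero spectrum.
Write $\xi=h+v$, where $h$ lies in a Cartan subalgebra and $v$ in the sum of the root spaces.
Up to an inner automorphism, $v$ involves only roots that vanish at~$h$. Taking such a $v$ generic gives the following.

\begin{enumerate}\itemsep=0ex
\item[(a)]
For $\fr d_{\alpha,\beta}$ and $\fr d'$, the operator $R(\xi)$ is diagonalizable at its nonzero eigenvalues
and has rank at most one on its generalized null space.
Rank one is attained whenever $0$ is a multiple eigenvalue, except for $\fr d_{0,0}$ with the spectrum $(a,b,0,0)$, $ab\ne0$.
\item[(b)]
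For $\fr j_{\alpha:\beta}$ and the spectrum $(a,a,b,0)$ with $a\ne0$, the largest type is that of
$(aI_2+(\alpha a+\beta b)N)\oplus J$, where $J=b\oplus0$ if $b\ne0$ and $J=J_2(0)$ if $b=0$.
For $a=0$ it is $J_3(0)\oplus b$ if $\beta\ne0$ and $J_2(0)\oplus0\oplus b$ if $\beta=0$.
\item[(c)]
For $\fr b$ and $\fr s$ the largest type is nonderogatory,
except for the multiples of $(1,1,2,0)$ and of $(1,1,-1,0)$, respectively.
For these spectra $R(\xi)$ is diagonalizable.
\end{enumerate}

Part~(iii) of the lemma applies to all these algebras except $\fr d_{0,0}$ and $\fr d_{1,0}\simeq\fr d_{0,1}$.
So we have to list, up to a factor, the matrices $D$ with spectrum in $\Sigma(\g)$ that violate the condition in part~(i).
Case~(c) gives the entries $\fr b$ and $\fr s$ of row~1.
In case~(b), a violation with $a\ne0$, $a\ne b$ requires $\alpha a+\beta b=0$, which gives rows 1 and~2.
The case $a=b$ gives row~3 and, if $\alpha+\beta=0$, row~1 with $\lambda=1$.
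The case $a=0$ gives row~4.

In case~(a), a violation means that $D$ has either a nontrivial Jordan block with a nonzero eigenvalue or the block~$J_3(0)$.
For $\fr d'$ this gives row~1 with $\lambda=0$ and rows 2 and~4.
For $\fr d_{\alpha,\beta}$, the first alternative means that the three weights take the values $1$, $1$, $\lambda$ at some element.
The first two of these weights are distinct and hence independent.
So the algebra is isomorphic to $\fr d_{\alpha,\lambda-\alpha}$ for some $\alpha$, and we obtain rows 1--3.
The second alternative means that two weights are proportional, which gives row~4.

Finally, $\rank R(\xi)\leqslant2$ in $\fr d_{0,0}$, and $\rank(R(\xi)-a)\leqslant2$ in $\fr d_{1,0}$ when the spectrum is $(a,a,b,0)$.
These inequalities pass to the limit.
By~(a), the only remaining violations are $J_2(1)\oplus0\oplus0$ and $J_2(1)\oplus1\oplus0$, respectively.
They do occur, as limits of matrices similar to $\diag(1,1+\delta,0,0)$ and $\diag(1,1+\delta,1,0)$, and they belong to row~1.
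This establishes rows 1--5 over~$\CC$.

\section{Contractions to algebras with non-Abelian\\ four-dimensional nilradical}\label{SecNonAb}

In this section $\g\to\g_0$, where $\g_0$ is solvable and its nilradical $\fr n_0$ is four-dimensional and non-Abelian.

\subsection{The initial algebras $\fr m(X,Y,z)$}\label{SubM}

In $\fr m(X,Y,z)$, adding vectors of $W$ to $x$ and $y$ changes $z$ by an arbitrary element of $XW+YW$.
Put $W'=\langle e_1,e_2\rangle$.

\begin{lemma}\label{LemBlock}
Let $\g=\fr m(\rho I_2\oplus\lambda,\,Y'\oplus\kappa,\,z)$, where $Y'$ is not scalar,
and write $z=z'+\zeta e_3$ with $z'\in W'$.

{\rm(i)} $\g\iw\fr m(\rho I_2\oplus\lambda,N\oplus0)$.

{\rm(ii)} If $\lambda=0\ne\rho$ and $\zeta\ne0$, then $\g\iw\fr k'$.

{\rm(iii)} If $\rho=0\ne\lambda$ and $z'$, $Y'z'$ are linearly independent, then $\g\iw\fr t$.
\end{lemma}

\begin{proof}
Let $v$, $Y'v$ be a basis of $W'$, and give $y$ the exponent~$1$.
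For (i), give $(v,Y'v,e_3)$ the exponents $(-2,-1,-1)$.
For (ii), remove $z'$ and use $(0,1,1)$.
For (iii), remove $\zeta$, take $v=z'$ and use $(1,2,0)$.
\end{proof}

Let $\g=\fr m(X,Y,z)$. We may assume that the $\mu_p$ are the brackets of $\fr m(X_p,Y_p,z_p)$,
with $W$ corresponding to the ideal $W$ of~$\g$, and that $\g_0=\fr m(X_0,Y_0,z_0)$.
Since $W\subset\fr n_0$, we can arrange that $Y_0$ is nilpotent and nonzero, while $X_0$ is not nilpotent.
As $X_0$ commutes with $Y_0$, it has a multiple eigenvalue.

\medskip\noindent
\emph{Case A: $X_0$ has the eigenvalues $\rho,\rho,\lambda$ with $\rho\ne\lambda$.}
Using the spectral projections of $X_p$, we may assume that $W'$ and $\langle e_3\rangle$ are invariant under all $X_p$ and $Y_p$,
and that $Y_0=N\oplus0$.
On $W'$ the matrix $X_p$ commutes with the nonscalar matrix $Y_p$.
After subtracting a convergent multiple of $y$ from $x$, we therefore have $X_p=\rho_pI_2\oplus\lambda_p$.

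The ratio $\rho_p:\lambda_p$ takes only finitely many values.
Indeed, $W'$ corresponds to a sum of generalized weight spaces of $\g/W$ in $W$, which leaves finitely many choices.
For each choice, the elements of $\g/W$ that act on $W'$ as scalars form a line.
Hence $\rho_p:\lambda_p=\rho:\lambda$ for large $p$, and after rescaling $x$ we have $X_p=\rho I_2\oplus\lambda$.
If $z_0\in X_0W+Y_0W$, Lemma~\ref{LemBlock}(i) gives $\g\iw\g_0$.
Otherwise $\g_0$ is $\fr k'$ or $\fr t$ and satisfies the hypothesis of (ii) or~(iii).
That hypothesis is an open condition on $(Y',z)$, so it holds for large $p$, and again $\g\iw\g_0$.

\medskip\noindent
\emph{Case B: $X_0$ has a single eigenvalue}, which we normalize to~$1$.
Then $z_p$ and $z_0$ can be removed.
The algebra $\g$ is determined by the plane of matrices $H=\langle X,Y\rangle$,
and $\tilde H=\langle X_0,Y_0\rangle$ is a limit of conjugates of~$H$.
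A plane of commuting nilpotent $3\times3$ matrices is conjugate to
$\langle M,M^2\rangle$, $\langle E_{12},E_{13}\rangle$ or $\langle E_{23},E_{13}\rangle$.
Hence $\tilde H$ is conjugate to one of
\begin{gather*}
H_+=\langle I+M^2,M\rangle,\qquad H_0=\langle I+M,M^2\rangle,\qquad H_1=\langle I,M\rangle,\\
H_2=\langle I+E_{12},E_{13}\rangle,\qquad H_3=\langle I+E_{23},E_{13}\rangle,\qquad H_4=\langle I,E_{13}\rangle.
\end{gather*}
We use the arrows $\to$ and $\iw$ for planes as for the corresponding algebras.

Suppose that $H=\langle I,Y\rangle$. Then $I\in\tilde H$.
If $\tilde H=H_1$, then $Y$ is nonderogatory and has a cyclic vector $v$,
and we give $(y,v,Yv,Y^2v)$ the exponents $(1,0,1,2)$.
If $\tilde H=H_4$, we take a basis $v$, $u$, $Yv$ of $W$ and give $(y,v,u,Yv)$ the exponents $(2,0,1,2)$.
In both cases $H\iw\tilde H$.

Suppose that $I\notin H$.
The triples of eigenvalues of elements of $H$ form a linear space, which contains the limit $(1,1,1)$.
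So $H$ contains $I+Z$ with $Z\ne0$ nilpotent.
Commutative algebras of $3\times3$ matrices have dimension at most three, so $\langle I\rangle\oplus H$ is an algebra.
If it is local, then $H$ is one of $H_+$, $H_0$, $H_2$, $H_3$.
Otherwise, up to conjugation, $Z=N\oplus0$ and
\[
H=H_{\fr j}:=\{(aI_2+(\alpha a+\beta b)N)\oplus b\mid a,b\in\FF\},\qquad \alpha+\beta=1.
\]
This is the plane of $\fr j_{\alpha:\beta}$.

Deletion gives $H_+\iw H_1,H_2,H_3,H_4$, \ $H_0\iw H_2,H_3,H_4$ and $H_2,H_3\iw H_4$.
For $H_{\fr j}$, let $x$ act as $I+Z$ and $y$ as $\beta N\oplus1$.
Give $y$ the exponent~$1$ and use the basis $(e_1,e_2+e_3,e_3)$.
The exponents $(0,0,1)$ yield $H_3$, and the exponents $(-1,0,1)$ yield~$H_4$.
Transposition preserves the class of $H_{\fr j}$ and interchanges those of $H_2$ and $H_3$, so $H_{\fr j}\iw H_2$ as well.

Next, $H_+\to H_0$ and $H_{\fr j}\to H_0$.
For the first contraction put $M_t=tM+M^2$.
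The plane $\langle I+M,M_t\rangle=\langle I-t^{-3}M_t^2,M_t\rangle$ is conjugate to $H_+$ for $t<0$
and tends to $H_0$ as $t\to0$.
For the second, let $T_\delta$ be the companion matrix of $t^2(t-\delta)$. The plane
\[
\{f(T_\delta)\mid\deg f\leqslant2,\ f'(0)=\alpha f(0)+\beta f(\delta)\}
\]
is conjugate to $H_{\fr j}$ for $\delta\ne0$ and tends to $\langle I+T_0,T_0^2\rangle$ as $\delta\to0$.

There are no other proper contractions in this case.
The traceless parts of the elements of $H_2$ and $H_3$ have square zero.
For $H_2$ their images lie in one line, and for $H_3$ their kernels contain one plane.
These closed conditions leave only~$H_4$.
Suppose that conjugates of $H_{\fr j}$ tend to $H_+$ or $H_1$, and let $Z_p$ be the corresponding conjugates of~$Z$.
They are bounded, for otherwise the limit plane would contain a nilpotent matrix of rank one.
An element $Q$ of $H_{\fr j}$ with the eigenvalues $a,a,b$ satisfies
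\[
(Q-a)(Q-b)=(\alpha a+\beta b)(a-b)Z.
\]
Applying this to elements that tend to $M$ gives $M^2=0$, which is false.
Since $H_{\fr j}\to H_0$, the plane $H_0$ cannot contract to $H_+$ or $H_1$ either.

It remains to see that the two contractions to $H_0$, which form row~6, are not generalized IW-contractions.
This is the case $n=5$ of the next lemma.

\begin{lemma}\label{LemMax}
Let $\FF$ be $\CC$ or $\RR$, and let $\g\iw\fr l_0\oplus\FF^{n-5}$.
If $\dim[\g,\g]\leqslant3$ and the center of $\g$ has dimension at least $n-5$, then $\g\simeq\fr l_0\oplus\FF^{n-5}$.
\end{lemma}

\begin{proof}
Take $\xi$ as in Lemma~\ref{LemLift}, scaled so that its nonzero eigenvalues are $1,1,1$.
Then $\g=V_0\oplus V_1$, where $V_\lambda=V_\lambda(\xi)$, and $V_1$ is a three-dimensional Abelian ideal.
It lies in $[\g,\g]$ and therefore equals it, so $V_0$ is Abelian.
The center lies in $V_0$, so $V_0$ acts on $V_1$ through a space $H$ of dimension at most two.

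The element $\xi_0$ acts on $\gr V_1$ as $I+M+tM^2$ for some $t$, that is, as a single Jordan block.
Hence $\gr V_1$ is concentrated in one degree.
It follows that only the degree-zero part of $\gr V_0$ acts nontrivially on it, and this part acts just as its lifts act on~$V_1$.
Thus $H$ contains a conjugate of $H_0$ and so equals it.
\end{proof}

\subsection{Initial algebras with four-dimensional nilradical}\label{SubN}

Let $\g=\langle x\rangle\ltimes\fr n$, where $\fr n$ is the nilradical. Then $\fr n\to\fr n_0$.
The non-Abelian nilpotent algebras of dimension four are
\[
\fr n_3\oplus\FF\colon\ [e_1,e_2]=e_3;\qquad \fr n_4\colon\ [e_1,e_2]=e_3,\ [e_1,e_3]=e_4,
\]
and the first does not contract to the second.
Let $D_p$ be the operator $\mu_p(x,\cdot)$ on the nilradical.
After a convergent rescaling of $x$, its spectrum does not depend on~$p$.
Let $S\ne0$ be the semisimple part of~$D_0$.

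\medskip\noindent
\emph{The case $\fr n\simeq\fr n_0$.}
An orbit map is open onto its orbit, so we may assume that the bracket on $\fr n$ does not depend on~$p$.
Let $\fr z$ be the centralizer of $S$ in $\Der\fr n$.
The operator $\ad D_0$ is invertible on the complement $[S,\Der\fr n]$ of $\fr z$.
Hence conjugation $\Aut\fr n\times\fr z\to\Der\fr n$ is a submersion at $(I,D_0)$, and we may assume that $D_p\in\fr z$.
Then $D_p=S+T_p$, where $T_p\to T_0$ are nilpotent derivations that commute with~$S$.
They matter only modulo inner derivations.
We choose the basis $\{e_i\}$ to consist of eigenvectors of~$S$.

For $\fr n_4$ the eigenvalues are $a$, $b$, $a+b$, $2a+b$.
Modulo inner derivations, the nilpotent ones are spanned by $e_1\mapsto e_2$ and $e_2\mapsto e_4$.
The first commutes with $S$ only if $a=b$, and the second only if $a=0$.
So $T_p$ is a single constant, and $\g\iw\g_0$ by deletion.

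For $\fr n_3\oplus\FF$ the eigenvalues are $a$, $b$, $a+b$, $c$. Put $U=\langle e_1,e_2\rangle$.
Modulo inner derivations, $T_p$ has three components:
a nilpotent map $U\to U$, a map $U\to\langle e_4\rangle$ and a map $\langle e_4\rangle\to\langle e_3\rangle$.
Assume first that $a$, $b$, $c$ are not all equal.
Then at most one of the first two components is allowed, and in a suitable basis each nonzero component is a single constant.
The isomorphism class depends only on which components vanish, and each component can be deleted.
A component that is nonzero for $T_0$ is nonzero for $T_p$ with large $p$, so $\g\iw\g_0$.
If $a=b=c$, the third component vanishes and there are four classes:
\[
e_1\mapsto e_2\mapsto e_4,\qquad e_1\mapsto e_2,\qquad e_1\mapsto e_4,\qquad 0.
\]
The rank of $T_p$ and the rank of its first component cannot increase in the limit, so contractions go only from left to right.
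All of them are deletions, once we note that the second class also contains $e_1\mapsto e_2+e_4$.

\medskip\noindent
\emph{The case $\fr n=\fr n_4$, $\fr n_0=\fr n_3\oplus\FF$.}
By Lemma~\ref{LemGrade}, all $\mu_p$ are graded by the eigenspaces of $S$, whose eigenvalues are $a$, $b$, $a+b$, $2a+b$.
If these are distinct, then $D_p=S$, and $\g_0$ is obtained by deleting one of the two constants of~$\fr n_4$.
Otherwise $a=0$, $b=0$, $a+b=0$ or $a=b$.
For $a=0$ the algebra $\g$ has the form $\fr m(X,Y)$ and was treated in Section~\ref{SubM}.
For $b=0$ and $a+b=0$, see Case~3 below.
For $a=b=1$, each $\mu_p$, as well as $\mu_0$, is given by three data:
a map $\Lambda^2V_1\to V_2$, a map $V_1\otimes V_2\to V_3$ regarded as a linear form $\varphi$ on $V_1$,
and a nilpotent operator $T$ on $V_1$ with $\varphi\circ T=0$.
The isomorphism class depends only on which of them vanish, and each can be deleted. So $\g\iw\g_0$.

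\subsection{The remaining initial algebras}\label{SubRest}

These are $\fr b$, $\fr s$, $\sll\oplus\CC^2$ and $\sll\ltimes\CC^2$.
We use the bases $\{h,e,f\}$ of $\sll$, with $[h,e]=e$, $[h,f]=-f$, $[e,f]=h$, and $\{t,u\}$ of $\g_{2.1}$, with $[t,u]=u$.
The root vectors of $\fr b$ are $e_1$, $e_2$ and $e_3=[e_1,e_2]$.

Take $x\notin\fr n_0$, let $\sigma$ be the spectrum of $R(x)$ in $\g_0$, and apply Lemma~\ref{LemGrade}.
For each $\mu_p$, the semisimple part of $x$ is conjugate into a fixed Cartan subalgebra of~$\g$,
and we may assume that the values of the roots on it converge.
Hence the grading of $\mu_p$ is the grading of $\g$ by an element of this subalgebra with the spectrum~$\sigma$.
In $\g_0$, put $\fr p=V_0\cap\fr n_0$.
This nilpotent algebra acts nilpotently on each $V_\lambda$, and so trivially if $\dim V_\lambda=1$.
By~\eqref{EqList}, the following cases are exhaustive up to scaling.

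\medskip\noindent
\emph{Case 1: the entries of $\sigma$ are distinct.}
For $\g=\fr b$ or $\fr s$, we have $\fr p=\langle y\rangle$, and $y$ is central in~$\g_0$.
The only bracket of $\fr n_0$ that can be nonzero is $[e_1,e_2]\in\langle e_3\rangle$ or $[e,f]\in\langle y\rangle$, respectively.
So $\sigma$ determines~$\g_0$.
For $\fr b$, give the exponent~$1$ to an element of the Cartan subalgebra independent of~$x$.
For $\fr s$, complete $x$ to a basis by $(e,f,h,u)$, with the exponents $(1,1,2,0)$.

For $\g=\sll\ltimes\CC^2$, take $\sigma=(2,-2,1,-1)$.
In $\g_0$ we have $[V_2,V_{-2}]=0$, since $\fr p=0$.
The Jacobi identity then forces one of $[V_2,V_{-1}]$ and $[V_{-2},V_1]$ to vanish.
The two resulting algebras are isomorphic, and one of them is obtained by giving $f$ the exponent~$1$.

\medskip\noindent
\emph{Case 2: $\sigma=(1,-1,0,0)$.}
Here $\fr p=\langle y,z\rangle$ is Abelian, and $\g_0$ has the relations
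\[
[x,e]=e,\quad [x,f]=-f,\quad [e,f]=z,\quad [x,y]=\eta z,\qquad \eta\in\{0,1\}.
\]
In $\fr b$, take $(e,f,z)=(e_1,e_2,e_3)$ and $x=x'+e_3$,
where $x'$ and $y$ lie in the Cartan subalgebra, $x'$ has the eigenvalues $1,-1$ on $e_1,e_2$, and $[e_3,y]=e_3$.
In $\fr s$, take $x=h+u$, $y=t$ and $z=-u$.
Give $(e,f,z)$ the exponents $(1,1,2)$.
The exponent $2$ for $y$ yields $\eta=1$, and the exponent $3$ yields $\eta=0$.
For $\sll\oplus\CC^2$ the space $V_0$ is Abelian, so $\eta=0$.
The same exponents work with $\CC^2=\langle y,z\rangle$ and $x=h-z$.

\medskip\noindent
\emph{Case 3: $\sigma=(1,1,\lambda,0)$, where $\lambda=2$ and $\g=\fr b$, or $\lambda=-1$ and $\g=\fr s$.}
Every solvable algebra with four-dimensional nilradical and this spectrum has the form $\fr w_\lambda(A,B,C)$.
Indeed, $V_0$ is Abelian and acts on $V_1$ through $\langle I_2,N\rangle$.
For $\lambda=-1$, the Jacobi identity shows that the image in $V_1$ of the nilpotent part of this action commutes with~$V_{-1}$.
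If $B\ne0$, then $A$ can be changed at will by adding a multiple of $y$ to~$x$.
So $\g_0$ corresponds to one of the triples
\[
(A,B,C)=(0,1,1),\quad(0,1,0),\quad(0,0,1),\quad(1,0,1).
\]
Each is obtained by deletion from $\fr w_\lambda(1,1,1)\simeq\fr w_\lambda(0,1,1)$.
This is the only one of the four with the nilradical~$\fr n_4$, which settles the two cases postponed in Section~\ref{SubN}.

In $\fr b$ and $\fr s$, the Cartan subalgebra is $\langle x,y\rangle$,
where $x$ acts on $V_1$ as $I_2$ and $y$ as a nonscalar matrix~$Y$. For $\fr s$ we take $y=h$.
Let $v$, $Yv$ be a basis of $V_1$ and let $v'$ span $V_\lambda$.
The first three triples are obtained with the following exponents of $(y,v,Yv,v')$:
\begin{align*}
\lambda=2\colon\quad&(1,0,1,1),\quad(1,0,1,0),\quad(2,0,1,1);\\
\lambda=-1\colon\quad&(1,0,1,1),\quad(1,0,1,2),\quad(2,0,1,2).
\end{align*}
In particular, $\g\iw\fr w_\lambda(0,1,1)\iw\fr u_\lambda$.
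Each element of $\fr u_\lambda$ with the spectrum $\sigma$ has the block $J_2(1)$, as its action on $\fr n_0/[\fr n_0,\fr n_0]$ shows.
The elements of $\g$ with this spectrum are diagonalizable.
By Lemma~\ref{LemLift}, $\g\not\iw\fr u_\lambda$. This gives rows 7 and~8.

\medskip\noindent
\emph{Case 4: $\sigma=(1,1,0,0)$ and $\g=\fr b$.}
In $\g_0$ the spaces $V_1$ and $\fr p=\langle y,z\rangle$ are Abelian.
We may assume that $x$, $y$, $z$ act on $V_1$ as $I_2$, $N$, $0$.
Then $[x,y]\in\langle z\rangle$ and $[x,z]=0$, so $\g_0$ is $\fr k_0$ or~$\fr k'$.
In $\fr b$ we may take $V_1=\langle e_1,e_3\rangle$.
The Cartan subalgebra $\langle x,y\rangle$ acts on it by $I_2$ and a nonscalar~$Y$.
The exponents $(1,0,1,2)$ of $(y,v,Yv,e_2)$ give $\fr b\iw\fr k_0$.
Also, $\fr b\iw\fr d_{1,1}\iw\fr k'$, by Lemma~\ref{LemBlock}(ii) after $x$ is replaced by $x+e_2$ in~$\fr d_{1,1}$.

Suppose that $\gr\fr b\simeq\fr k'$, and take $\xi$ as in Lemma~\ref{LemLift}, with the spectrum~$\sigma$.
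The algebra $V_0(\xi)$ acts faithfully on $V_1(\xi)$, as the algebra of all triangular $2\times2$ matrices.
The algebra $V_0(\xi_0)$ is the Heisenberg algebra.
Choose a homogeneous noncentral element $y_0$ of it that lies in $\fr n_0$, of degree~$a$, and a lift $y\in V_0(\xi)$.
Then $[\xi_0,y_0]\ne0$, and $y_0$ acts on $V_1(\xi_0)$ as a nonzero nilpotent operator.

Since $[\xi,y]\ne0$, the element $\xi$ acts on $V_1(\xi)$ as a Jordan block.
Its only invariant line is the line invariant under all of $V_0(\xi)$.
As $\xi$ preserves the filtration of $V_1(\xi)$, so does~$y$.
If $a>0$, this makes the action of $y_0$ zero, which is false.
If $a\leqslant0$, then $y$ acts nilpotently, because it either lowers the filtration or has the eigenvalues of~$y_0$.
A nilpotent triangular $2\times2$ matrix commutes with a triangular Jordan block, so $[\xi,y]=0$, again a contradiction.
This gives row~9.

\medskip\noindent
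\emph{Case 5: $\sigma=(1,0,0,0)$ and $\g=\fr s$.}
Here $\fr p$ is the Heisenberg algebra $\fr n_3$, and $x$ acts on it as a nilpotent derivation.
If this derivation is inner, then $\g_0\simeq\fr n_3\oplus\g_{2.1}$, and we give $(e,f,h)$ the exponents $(1,1,2)$.
Otherwise $\g_0\simeq\fr t$, and $\fr s\iw\fr d_{-1,0}\iw\fr t$.
For the second step, interchange $x$ and $y$ in $\fr d_{-1,0}$, add $e_1+e_3$ to the new $x$, and apply Lemma~\ref{LemBlock}(iii).

Suppose that $\gr\fr s\simeq\fr t$, and take $\xi$ as in Lemma~\ref{LemLift}, with the spectrum~$\sigma$.
The annihilator of $V_1(\xi)$ in $V_0(\xi)$ is $\sll$.
Hence $\gr\sll$ is the annihilator $\fr p\simeq\fr n_3$ of $V_1(\xi_0)$ in $V_0(\xi_0)$.
The element $\xi_0$ acts on $\fr p/[\fr p,\fr p]$ as a nonzero nilpotent operator of degree zero.
So this plane has a single degree~$b$, the line $[\fr p,\fr p]$ has degree $2b$,
and $\xi$ acts on $\sll$ as a nonzero nilpotent derivation.
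If $b=0$, then $\gr\sll\simeq\sll$. If $b<0$, then $[\sll,\sll]$ lies in a line.
If $b>0$, then $\mathcal F_b\cap\sll$ is a plane invariant under a nonzero nilpotent derivation.
Such a plane is a Borel subalgebra, which makes $\fr p$ Abelian.
All three conclusions are false. This gives row~10 and completes the proof of Theorem~\ref{ThmList} over~$\CC$.

\section{The real case}\label{SecReal}

The nilpotent algebras of dimensions four and five are given by the same lists over~$\RR$.
The list~\eqref{EqList} is taken with real parameters and is supplemented by
\[
\fr c_{\lambda,\kappa},\quad \fr c',\quad \fr e_\tau,\quad \fr b',\quad \fr s',\quad \mathrm{so}(3)\oplus\RR^2;
\]
see~\cite{Mub}.
The first three arise when $W$ carries a pair of nonreal weights.
Then the plane $\langle X,Y\rangle$ lies in $\CC\times\RR$,
and it either projects onto $\CC$ or contains $\{0\}\times\RR$.
Lemmas~\ref{LemLift}--\ref{LemMax} remain valid,
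with generalized eigenspaces taken in the complexification and real Jordan blocks used where needed.
We go through the places where the proof changes.

\medskip\noindent
\emph{Section~\ref{SecEasy}.}
The proof of Proposition~\ref{PropNil} is unchanged.
The complexification of a proper contraction is proper, so Proposition~\ref{PropSmall} restricts the other pairs.
If $\g_0$ is not solvable, it has the same Levi factor as $\g$,
because the numbers of positive and of negative squares of the Killing form cannot increase.
The same exponents then work.
If $\g_0$ is solvable, it equals $\fr m(X,Y)$ with semisimple $X$ and $Y$, and it is determined by its real plane of spectra.
Apply the generalized IW-contractions of Proposition~\ref{PropSmall} to $\g$, using each of its at most two classes of Cartan subalgebras.
This yields algebras of the same kind, whose planes cover $\Sigma(\g)$. One of them is therefore~$\g_0$.

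\medskip\noindent
\emph{Section~\ref{SecAA}.}
The arguments for a four-dimensional nilradical, for the algebras with radical $\RR^2$,
and for real spectra in the algebras~\eqref{EqList} are unchanged.
In the new algebras other than $\mathrm{so}(3)\oplus\RR^2$, a generic $R(\xi)$ is nonderogatory,
except in $\fr c_{0,0}$, where $\rank R(\xi)\leqslant2$.
A nonreal spectrum $(a,\bar a,b,0)$ allows only one nontrivial Jordan block, namely $J_2(0)$ for $b=0$.
In $\fr c_{0,0}$ this block is excluded by the rank.
In $\fr c'$ it is always present, and in the other algebras it is attained by adding a root vector.
So nonreal spectra give no exceptions.
Up to a factor, each new algebra has just one nonzero real spectrum, and the largest types are
\begin{gather*}
\fr c_{\lambda,\kappa}\colon\ I_2\oplus\lambda\oplus0\ \ \text{(but $I_2\oplus J_2(0)$ if $\lambda=0\ne\kappa$)},\qquad
\fr c'\colon\ I_2\oplus J_2(0),\\
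\fr b'\colon\ I_2\oplus2\oplus0,\qquad \fr e_\tau\colon\ J_2(0)\oplus0\oplus1,\qquad \fr s'\colon\ \diag(0,0,0,1).
\end{gather*}
Lemma~\ref{LemAA} now gives the last column of rows 1--5.
For $\fr c_{0,0}$, note that $J_2(1)\oplus0\oplus0$ is a limit of matrices similar to $(I_2+\delta K)\oplus0\oplus0$.

\medskip\noindent
\emph{Section~\ref{SubM}.}
The matrix $X_0$ has a multiple eigenvalue and hence a real spectrum.
In Case~B the algebra $\langle I\rangle\oplus H$ contains a nonzero nilpotent element, so it is not $\CC\times\RR$.
The only change is that $H_+$ is joined by $H_-=\langle I-M^2,M\rangle$.
There is no proper contraction between these two, as their complexifications agree.
All arguments for $H_+$ apply to $H_-$, with $t>0$ in the contraction to~$H_0$. This adds $\fr l_-$ to row~6.

\medskip\noindent
\emph{Section~\ref{SubN}.}
The eigenvalues of a derivation of $\fr n_4$ are real.
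For $\fr n_3\oplus\RR$ the eigenvalues $a$ and $b$ may be nonreal.
Then only the third component of $T_p$ can be nonzero, and the exponent~$1$ for $e_4$ deletes it.
The signs of the constants are absorbed by changing the signs of basis vectors, except for $e_2\mapsto e_4$ in~$\fr n_4$.
If that constant has a nonzero limit, it has the sign of the limit for large $p$, so a positive rescaling suffices.

\medskip\noindent
\emph{Section~\ref{SubRest}.}
For real $\sigma$ and the algebras~\eqref{EqList}, nothing changes.
For $\fr b'$, a real $\sigma$ is a multiple of $(1,1,2,0)$, and Case~3 applies with $Y=K$.
For $\fr s'$, it is a multiple of $(1,0,0,0)$.
As in Case~5, $\fr s'\iw\fr n_3\oplus\g_{2.1}$ and $\fr s'\iw\fr e_0\iw\fr t$.
But $\fr s'\not\iw\fr t$, since $\mathrm{so}(3)$ has no nonzero nilpotent derivations.
The algebra $\mathrm{so}(3)\oplus\RR^2$ has no nonzero real spectrum.

Let $\sigma$ be nonreal.
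For $\sll\ltimes\RR^2$, complex conjugation interchanges the last two brackets considered in Case~1.
Both then vanish and $\fr n_0$ is Abelian, so this case does not occur.
For the other algebras we are in Case~1 or Case~2, with the two conjugate eigenvectors replaced by a basis of a real plane.
In those cases the two vectors had equal exponents, so the same contractions work.
The sign of their bracket is absorbed by the basis vector to which that bracket is proportional.
Theorem~\ref{ThmList} is proved.

\section{Compositions of generalized IW-contractions}\label{SecComp}

\begin{proof}[Proof of Theorem~\ref{ThmAll}]
The contractions exist by row~6, and they are proper because the nilradicals differ.
The contracted algebra has the diagonal derivations that scale $W$ and each of the $n-5$ central summands.
Suppose that a chain of generalized IW-contractions leads from $\g\oplus\FF^{n-5}$ to $\fr l_0\oplus\FF^{n-5}$,
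and let $\g'$ be its last member not isomorphic to the latter algebra.
As a contraction of $\g\oplus\FF^{n-5}$, it has $\dim[\g',\g']\leqslant3$ and a center of dimension at least $n-5$.
This contradicts Lemma~\ref{LemMax}.

For $n\leqslant4$, by~\cite{NP,PP} we need only consider the exceptions quoted in the Introduction.
Their initial algebras have the form $\langle x,y\rangle\ltimes\FF^2$, where $x$ acts as $I_2$ and $y$ as a nonscalar matrix~$Y$.
The exponents $(1,0,1)$ of $(y,v,Yv)$ replace $Y$ by~$N$.
The IW-contraction with respect to $\langle x+y\rangle$ then gives $\g_1\oplus\g_{3.2}$, or $A_1\oplus A_{3.2}$ over~$\RR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmComp}]
Row~6 is covered by the argument just given.
Let $\alpha+\beta\ne0$, and suppose that $\fr j_{\alpha:\beta}\iw\g'\to\fr a(J_3(1)\oplus0)$, where the first contraction is proper.
Then $(1,1,1,0)\in\Sigma(\g')$.
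If the nilradical of $\g'$ is three-dimensional, then $\g'\simeq\fr d_{1,0}$ by Proposition~\ref{PropSmall}.
By Section~\ref{SecAA}, this algebra does not contract to $\fr a(J_3(1)\oplus0)$.
Otherwise, by Sections~\ref{SecAA} and~\ref{SubM}, either $\g'\simeq\fr a(D)$ with $D\preceq J_2(1)\oplus1\oplus0$,
or $\g'$ corresponds to $H_2$, $H_3$ or~$H_4$.
In these algebras no $R(\xi)$ has the block $J_3(1)$.
Their nilradicals are four-dimensional, so by Section~\ref{SecAA} they do not contract to $\fr a(J_3(1)\oplus0)$ either.
Hence no chain exists.

Rows 7--10 were factored into two steps in Sections~\ref{SubRest} and~\ref{SecReal}.
For rows 1--4, Lemma~\ref{LemAA}(i) with $\xi=x+y$ gives
\begin{align*}
&\fr k_\lambda\iw\fr a(J_2(1)\oplus\lambda\oplus0),&&\fr k'\iw\fr a(J_2(1)\oplus J_2(0)),\\
&\fr m(I,M)\iw\fr a(J_3(1)\oplus0),&&\fr t\iw\fr a(J_3(0)\oplus1).
\end{align*}
The initial algebras of row~1 have generalized IW-contractions to $\fr k_\lambda$,
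by Lemma~\ref{LemBlock}(i) or by Case~3 of Section~\ref{SubRest}.
Those of row~2 have such contractions to $\fr k'$, and those of row~4 other than $\fr s'$ to~$\fr t$.
This follows from Lemma~\ref{LemBlock}(ii) and~(iii), after a generic vector of $W$ is added to the element that plays the role of~$x$.
The remaining initial algebras of row~3 have the form $\fr m(I,Y)$ with nonderogatory~$Y$,
so they have such contractions to $\fr m(I,M)$ by Section~\ref{SubM}.
Finally, over $\RR$,
\[
\fr s'\iw\fr e_0\iw\fr t\iw\fr a(J_3(0)\oplus1),\qquad
\fr s'\iw\fr n_3\oplus\g_{2.1}\iw\fr a(J_2(0)\oplus0\oplus1).\qedhere
\]
\end{proof}

\section{Discussion of the technique}

\begin{enumerate}\itemsep=0ex
\item
The proof does not need the full list of five-dimensional contractions, and it does not produce one.
It is organized by the contracted algebra, and the sets $\Sigma$ leave few initial algebras to examine.
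\item
Extracting restrictions from the gradings of the contracted algebra is the approach of~\cite{Burde1999,PP}.
Lemma~\ref{LemLift} replaces the polynomial systems of~\cite{PP} by the Jordan form of a single element.
The four-dimensional example of~\cite{PP} is the prototype of row~1.
\item
Contractions of almost Abelian algebras were related to Jordan forms by Gorbatsevich~\cite{Gorbatsevich},
and IW-contractions with respect to one-dimensional subalgebras were used in~\cite{KV}.
Lemma~\ref{LemAA} is in the same spirit.
It shows that rows 1--5 arise because the set of matrices dominated by some $R(\xi)$ need not be closed.
\item
The proof of Proposition~\ref{PropNil} is a graded version of the rigidity argument of Nijenhuis and Richardson~\cite{NR}.
It makes no assumption on the initial algebra.
\item
The algebra $\fr l_0$ has a grading, but the parts of it that act on each other are each concentrated in one degree.
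A filtration can then change nothing, and this is why compositions do not help.
\end{enumerate}

\section{Conclusion}

Generalized IW-contractions cease to be universal in dimension four, and their compositions in dimension five.
Neither is universal in any higher dimension.
In dimension five both kinds of exceptions are now known completely over $\CC$ and over~$\RR$.
In contrast to dimension four, they come in continuous families.

We have not classified the exceptions in dimension six.
A more accessible question concerns nilpotent contracted algebras with an arbitrary initial algebra.
By Proposition~\ref{PropNil} there are no exceptions of this kind in dimension five,
and by~\cite{Burde1999} there are some in dimension seven.
The method of that proposition may decide dimension six.
It would also be interesting to know whether the number of factors needed for decomposable contractions is unbounded as the dimension grows.

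\end{document}
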